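\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\avg}{avg}

\begin{document}

\title{Uniqueness of Equilibrium in Kyle Markets\\with Competing Informed Traders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the one-period Gaussian Kyle market with several informed traders, whose strategies may be nonlinear, discontinuous and randomized. Its linear equilibrium was known to be the only equilibrium when there is a single insider. We prove uniqueness under an explicit bound on the dependence among signals, allowing asymmetric traders, multidimensional signals and a privately informed market maker. With two traders, the bound permits correlations up to $0.46$. When traders observe the value with i.i.d.\ errors, uniqueness holds for every number of traders once the signal-to-noise ratio is below an absolute constant. The case of strongly correlated signals remains open.
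\end{abstract}

\section{Introduction}\label{sec:intro}

In most financial markets, informed orders come from many desks at once. Funds buy overlapping research, brokers see part of the retail flow, and market makers collect data of their own. The standard model of such a market is that of \citet{K85} with several informed traders. Its predictions for price impact, trading profits and information aggregation are obtained by positing linear strategies and solving for their coefficients.

However, nothing in the game requires linear strategies. If other equilibria exist, these predictions depend on a selection. For a single insider, nonlinear equilibria were ruled out only recently, by \citet{MT26}. Competition brings a further difficulty. A trader's signal is informative about the orders of her rivals, and if those orders are irregular, better news about the asset can make buying less attractive.

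In this paper, we ask whether the linear equilibrium is the only equilibrium when informed traders compete. We work in the Gaussian framework of \citet{LOP18}, and we require only that strategies be measurable and that ex ante profits be well defined.

\paragraph*{Summary of the Results.}
Our first contribution is a pair of restrictions on equilibrium outcomes. Efficient pricing gives an exact formula for the mean squared distance between the price and its linear counterpart (Proposition~\ref{prop:obedience}). Double deviations, in which a trader copies another type and then adjusts that type's order, bound her rent from below (Propositions~\ref{prop:double} and~\ref{prop:rent}). This bound needs neither monotone strategies nor convex rents.

Our second contribution is to deduce uniqueness in three settings. The first has independent signals, which may also concern liquidity demand (Proposition~\ref{prop:indep}). The second has arbitrary signals whose dependence satisfies an explicit inequality (Proposition~\ref{prop:corr}). The third has any number of traders with sufficiently noisy i.i.d.\ observations of the value (Proposition~\ref{prop:large}).

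We do not settle the question for every information structure. Strongly correlated signals, and in particular identically informed traders, are not covered.

\paragraph*{Applications.}
Our results apply to the one-period versions of the markets with diverse information in \citet{AP88} and \citet{FV96}. In the range we cover, their linear predictions require no equilibrium selection.

The results also bear on the sale of information. A vendor who splits the value into independent components and gives one to each client generates the monopoly profit in the linear equilibrium. By Proposition~\ref{prop:indep}, the vendor does so in every equilibrium.

\paragraph*{Related Literature.}
Our method has parallels in information design. \citet{BDH}, building on \citet{BM13}, show that obedience restricts second moments linearly and confines them to an ellipse whose boundary consists of noiseless linear rules. They also show that the relevant deviation is a misreport followed by a shift of the action, and that it makes rents strongly convex. They use these facts to design mechanisms. We use their analogues to rule out equilibria.

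A second strand concerns uniqueness with one insider. \citet{RV94} treat an insider who observes liquidity demand. For Kyle's own model, \citet{BKL12} and \citet{MMT17} work with restricted classes of strategies, and \citet{MT26} remove all restrictions. The last paper is the closest to ours. We borrow from it the plan of bounding profits from both sides and the use of the signed square root of the rent. Its argument adapts with little change to independent signals and independent liquidity demand. Section~\ref{sec:bench} explains why it does not extend to correlated signals.

Finally, the literature on competing traders studies linear equilibria. It includes \citet{HS92}, \citet{FV96} and \citet{CL26}. \citet{LOP18} prove existence and uniqueness within the linear class. We know of no earlier theorem that excludes nonlinear equilibria in this model with two or more informed traders.

\paragraph*{Notation.}
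Gaussian variables are centered, and we view them as vectors in a Euclidean space with covariance as the inner product. We write $\|\cdot\|$ for the $L^2$ norm and $\gamma$ for the standard normal density.

\section{Model}\label{sec:model}

\subsection{Basic Game}

\paragraph*{Actions and Payoffs.}
An asset has value $V$. Trader $i\in\{1,\dots,n\}$ observes a signal $\theta_i$ and submits an order $X_i\in\R$. Liquidity traders submit $U$. A market maker observes a signal $\theta_0$ and the order flow $Y=\sum_iX_i+U$, and sets a price $P$. Trader $i$ earns $X_i(V-P)$.

The vector $(V,U,\theta_0,\dots,\theta_n)$ is Gaussian. Each signal has finite dimension, and $\theta_0$ may be trivial, as it is in our two examples.

\begin{example}[Noisy Signals]\label{ex:iid}
Let $\theta_i=V+\epsilon_i$, where $V,U,\epsilon_1,\dots,\epsilon_n$ are independent and the errors have a common positive variance. Two signals have correlation $\rho=\var(V)/\var(\theta_i)$.
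\end{example}

\begin{example}[Brokers]\label{ex:brokers}
Let $V=\sum_iV_i$ and $U=U_0+\sum_iU_i$, with independent and nondegenerate components. Trader $i$ observes $\theta_i=(V_i,U_i)$, and these pairs are identically distributed. For $n=1$, this market lies between those of \citet{K85} and \citet{RV94}.
\end{example}

\subsection{Information Structure and Equilibrium}

Let $H_i$ be the span of the coordinates of $\theta_i$. Put $H=\sum_{j=0}^nH_j$ and $H_{-i}=\sum_{j\ne i}H_j$, where the second sum includes $j=0$. Let $\theta=(\theta_0,\dots,\theta_n)$ and $N=U-\E[U\mid\theta]$. We assume that $\sigma^2:=\var(N)>0$ and that $\cov(V,\theta_i\mid\theta_0)\neq0$ for some $i$.

Let $\varrho_i$ be the largest correlation between an element of $H_i$ and an element of $H_{-i}$, with $\varrho_i=0$ if either space is trivial. We assume $\varrho_i<1$ for every trader and measure dependence by
\[
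m_i=\frac{\varrho_i^2}{1-\varrho_i^2},\qquad \mu=\max_{1\le i\le n}m_i,\qquad \chi=\sum_{i=1}^nm_i .
\]

Trader $i$ also observes a real randomization device $\omega_i$. The vector $\omega=(\omega_1,\dots,\omega_n)$ is independent of $(V,U,\theta)$, but its coordinates may be correlated. We call $I_i=(\theta_i,\omega_i)$ her \emph{type} and write $\E_i$ for expectation given $I_i$.

\begin{definition}[Equilibrium]\label{def:eq}
An equilibrium consists of measurable orders $X_i(I_i)$ and a measurable pricing rule such that:
\begin{enumerate}
\item $P=P(Y,\theta_0)$ equals $\E[V\mid Y,\theta_0]$;
\item for almost every type, $X_i$ maximizes $x\,\E_i[V-P(Y-X_i+x,\theta_0)]$ over $x\in\R$;
\item each profit $X_i(V-P)$ is integrable.
\end{enumerate}
\end{definition}

We call the expectation in part~2 the \emph{margin} of the order $x$. It is finite by \eqref{eq:shift} below. Part~3 holds, for instance, when orders have finite variance.\footnote{With one insider, \citet{MT26} derive part~3 from the other two. We assume it.}

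\section{Benchmarks}\label{sec:bench}

\paragraph*{Linear Benchmark.}
Under our assumptions, exactly one equilibrium has orders linear in the signals and a price linear in $(Y,\theta_0)$ \citep[Theorem~1]{LOP18}. Its price impact $\lambda$ is positive, since otherwise some trader could earn unbounded profits. We choose the unit of value so that $\lambda=1$. Write $x_i\in H_i$ for its orders, $Y^*=\sum_ix_i+U$ for its order flow, $P^*$ for its price and $e=V-P^*$ for its pricing error. The equilibrium conditions are
\begin{equation}\label{eq:linear}
P^*-Y^*\in H_0,\qquad e\perp Y^*,\qquad e\perp H_0,\qquad x_i=\E[e\mid\theta_i].
\end{equation}
We say that \emph{the equilibrium is unique} if every equilibrium has $X_i=x_i$ for all $i$ and $P=P^*$, almost surely.

\paragraph*{Single Trader Benchmark.}
Suppose that $U$ is independent of $V$. Efficient pricing is an obedience constraint for a market maker with quadratic loss, and it implies $\var(P)=\cov(P,V)$. The coefficients $a$ and $b$ in the regression of $P$ on $U$ and $V$ therefore lie in the ellipse
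\[
a^2\var(U)+\big(b-\tfrac12\big)^2\var(V)\le\tfrac14\var(V),
\]
with equality only if $P=aU+bV$. Informed profits equal $a\var(U)$. \citet{MT26} show that a single insider who knows $V$ earns the largest profit this inequality allows, so the price must be linear.

Both halves of their argument fail with correlated signals. First, the linear equilibrium no longer attains the bound, even if $V$ is replaced by $\E[V\mid\theta]$. Second, their lower bound on profits uses monotone orders and a convex rent. These follow from a single-crossing property, which is lost when a trader's signal predicts her rivals' orders.

\section{Equilibrium Restrictions}\label{sec:char}

Fix an equilibrium and let $D=P-P^*$. Define trader $i$'s margin, price impact and rent by
\[
R_i=\E_i[V-P],\qquad S_i=\E_i[NP]/\sigma^2=1+\E_i[ND]/\sigma^2,\qquad W_i=X_iR_i .
\]
Raising an order by $t$ has the same effect on the price as raising $N$ by $t$. Hence
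\begin{equation}\label{eq:shift}
\E_i[P(Y+t,\theta_0)]=\E_i\big[P\exp(tN/\sigma^2-t^2/2\sigma^2)\big].
\end{equation}
Since $\E_i[P^2]<\infty$ almost surely, this is a smooth function of $t$, with slope $S_i$ at zero. Optimality gives
\begin{equation}\label{eq:foc}
R_i=X_iS_i,\qquad W_i=X_i^2S_i,\qquad S_i\ge0 .
\end{equation}
The inequality follows from $W_i\ge0$ when $X_i\neq0$, and from the second-order condition when $X_i=0$. If $D=0$, then $S_i=1$ and $X_i=R_i=x_i$. Uniqueness therefore amounts to showing that $D=0$.

\subsection{Obedience Constraints}

We first find a direction in which trader $i$'s signal moves while all other signals stay fixed. Let $v_i=\var(x_i)$.

\begin{lemma}\label{lem:dual}
There is $g_i\in H$ with $g_i\perp H_{-i}$ and $\E[g_i\mid\theta_i]=x_i$. The variable $L_i=x_i-g_i$ is orthogonal to $H_i$ and has variance at most $m_iv_i$.
\end{lemma}

Set $d_i=\cov(g_i,Y^*)=v_i+\cov(g_i,U)$.

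\begin{proposition}\label{prop:obedience}
We have $\sum_id_i=\sigma^2-\cov(V,N)$, and every equilibrium satisfies
\begin{equation}\label{eq:identity}
\E[D^2]+\sum_i\E[W_i]=\sum_i\Big(v_i-\E[L_iD]-d_i\,\E[S_i-1]\Big).
\end{equation}
\end{proposition}

The proofs for this section are in Appendix~\ref{app:char}. Identity \eqref{eq:identity} replaces the profit bound of Section~\ref{sec:bench}. Dropping $\E[D^2]$ gives an upper bound on rents that is attained by the linear equilibrium, whatever the information structure. We next look for a matching lower bound.

\subsection{Incentive Compatibility}

Fix a trader with $v_i>0$ and drop her index. Put
\[
\beta=\sqrt v,\qquad s=x/\beta,\qquad \delta=d/v,\qquad \ell=L/\beta,\qquad \Lambda_k=\exp\big(k\ell-k^2\var(\ell)/2\big).
\]
Her type consists of the standard normal variable $s$ and an independent remainder. We hold the remainder fixed and index types by $s$. For almost every value of the remainder, there is a set $E\subseteq\R$ of full measure on which she optimizes and $\E_s[D^2]<\infty$.

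\begin{proposition}\label{prop:double}
Let $s,s+k\in E$. If type $s+k$ submits the order $X(s)+(1-\delta)\beta k$, her margin is
\begin{equation}\label{eq:double}
R(s)+(1+\delta)\beta k-\E_s\big[D(\Lambda_k-1)\big].
\end{equation}
\end{proposition}

The deviator copies type $s$ and shifts the order to offset the change in liquidity demand. With independent signals, $\Lambda_k=1$, and a type just above a buyer earns more than that buyer. With correlated signals, the last term in \eqref{eq:double} can reverse this comparison. The following bound, which is a statement about functions on the line, needs the comparison only on a set $A$ of types.

\begin{proposition}\label{prop:rent}
Let $s$ be standard normal. Let $X$ and $S\ge0$ be measurable functions on a set $E$ of full measure, and suppose that $W=X^2S$ has finite mean. Let $h>0$, and let $T>0$ be a measurable function on a measurable set $A\subseteq E$. Suppose that, for $s\in A$, $s+k\in E$ and $0<|k|\le h$:
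\begin{enumerate}
\item $W(s+k)>W(s)$ if $kX(s)>0$, and $X(s+k)\neq0$ if $X(s)=0$;
\item $W(s+k)\ge W(s)+X(s)T(s)k-o(|k|)$ as $k\to0$.
\end{enumerate}
Then $S>0$ almost everywhere on $A$, and
\begin{equation}\label{eq:rent}
\E[W]+1\ \ge\ \E\Big[\frac{T}{\sqrt S}\,\ind_A\Big]-\frac{\pi^2}{h^2}\,\P(s\notin A).
\end{equation}
\end{proposition}

Outside $A$, orders may jump or change sign and rents may collapse. The cost of this behavior is only proportional to its probability, because each type in $A$ puts a floor under the rents of an interval of neighbors.

\section{Uniqueness of Equilibrium}\label{sec:unique}

We now combine the two restrictions. The proofs are in Appendix~\ref{app:unique}.

\subsection{Independent Signals}

\begin{proposition}\label{prop:indep}
Suppose that $\theta_0,\dots,\theta_n$ are independent and that $-\var(x_i)\le\cov(x_i,U)\le0$ for every $i$. Then the equilibrium is unique.
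\end{proposition}

The condition says that each linear order leans weakly against liquidity demand and covaries nonnegatively with the order flow. It holds whenever $U$ is independent of the signals. It also holds in Example~\ref{ex:brokers}, for every $n$ and all variances. There $x_i=(V_i-U_i)/2$, so $\cov(x_i,U)<0$, while symmetry and Proposition~\ref{prop:obedience} give $v_i+\cov(x_i,U)=d_i=\sigma^2/n>0$.

\subsection{Correlated Signals}

\begin{proposition}\label{prop:corr}
Suppose that $U$ is independent of $(V,\theta)$ and that
\begin{equation}\label{eq:C}\tag{$\mathcal C$}
\pi(4+\chi)\sqrt{8\mu\chi}<16-\chi .
\end{equation}
Then the equilibrium is unique.
\end{proposition}

Condition \eqref{eq:C} involves only the correlations among the signals. It does not restrict their dimensions, their relation to $V$ or the variance of $U$. It holds whenever $\chi\le0.39$. With two traders and an uninformed market maker, it holds whenever $\varrho_1\le0.46$. In Example~\ref{ex:iid} we have $\varrho_i^2=(n-1)\rho^2/(1+(n-2)\rho)$, and \eqref{eq:C} covers the following ranges:
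\[
\begin{array}{c|cccc}
n&2&3&10&100\\\hline
\rho\text{ at most}&0.46&0.33&0.15&0.03
\end{array}
\]

The intuition is as follows. The comparison between neighboring types can fail only where the last term of \eqref{eq:double} is large. When signals are weakly dependent, this requires a large price distortion. The term $\E[D^2]$ in \eqref{eq:identity} then outweighs the cost of those types in \eqref{eq:rent}.

\subsection{Markets of Any Size}

The ranges above shrink as $n$ grows. A separate argument removes the dependence on $n$.

\begin{proposition}\label{prop:large}
There is an absolute constant $\rho_0>0$ such that, in Example~\ref{ex:iid} with independent randomization devices, the equilibrium is unique for every $n\ge1$ and every $\rho\in(0,\rho_0]$.
\end{proposition}

In a large market, a typical order is small relative to liquidity demand. The prices faced by one typical type then control the prices the same trader would face over a wide range of orders. This lets us compare her order directly with the linear one. The proof does not give a numerical value for $\rho_0$.

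\section{Conclusions}\label{sec:conclusion}

We treat efficient pricing as an obedience constraint and trading as an incentive constraint with double deviations. The first bounds rents from above and the second bounds them from below. When signals are independent or moderately correlated, only the linear equilibrium satisfies both bounds.

We do not claim that \eqref{eq:C} is necessary, and we have no example of a nonlinear equilibrium. Our argument moves one trader's signal while holding the others fixed, which is impossible for the identically informed traders of \citet{HS92}. That case, and markets with several rounds of trade, remain open.

\appendix

\section{Proofs for Section~\ref{sec:char}}\label{app:char}

\subsection{Obedience Constraints}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
For $y\in H_i$, let $g(y)$ be the component of $y$ orthogonal to $H_{-i}$. Then $\cov(g(y),y)=\|g(y)\|^2\ge(1-\varrho_i^2)\|y\|^2$. Hence $y\mapsto\E[g(y)\mid\theta_i]$ is injective, and so bijective, on $H_i$. Choose $y$ with image $x_i$ and put $g_i=g(y)$. Then
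\[
\|g_i\|^2=\cov(x_i,y)\le\|x_i\|\,\|g_i\|/\sqrt{1-\varrho_i^2}.
\]
Finally, $L_i\perp H_i$ and $\var(L_i)=\|g_i\|^2-v_i\le m_iv_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:obedience}]
By \eqref{eq:linear}, $e$ and $\sum_ig_i$ have the same projection on each of $H_0,\dots,H_n$. Thus $e=\sum_ig_i+cN+e^\perp$ for a constant $c$ and a variable $e^\perp$ independent of $(\theta,U,\omega)$. From $e\perp Y^*$ we get $c\sigma^2=-\sum_id_i$. Also $c\sigma^2=\cov(e,N)=\cov(V,N)-\sigma^2$. This proves the first claim.

The error $V-P=e-D$ is orthogonal to $P$ and to $H_0$. By part~3 of Definition~\ref{def:eq}, $(V-P)Y$ is integrable, so it also has mean zero. Therefore
\[
\E[(e-D)D]=\E[(V-P)(Y-Y^*)]=\sum_i\big(\E[W_i]-v_i+\E[x_iD]\big).
\]
Now substitute $e-\sum_ix_i=-\sum_iL_i+cN+e^\perp$, and use $\E[e^\perp D]=0$ and $\E[ND]=\sigma^2\E[S_i-1]$.
\end{proof}

\subsection{Incentive Compatibility}

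\begin{proof}[Proof of Proposition~\ref{prop:double}]
Write all Gaussian variables as linear functionals of a standard Gaussian vector $Z$, and let $\hat g=g/\beta$. The law of $Z$ given type $s+k$ is its law given type $s$, translated by $k(\hat g+\ell)$. Since $\ell\perp H_i$, the translation by $k\ell$ has density $\Lambda_k$. Hence
\[
\E_{s+k}[f(Z,\omega)]=\E_s[f(Z+k\hat g,\omega)\Lambda_k].
\]
The translation by $k\hat g$ leaves $\theta_0$ and the rivals' orders unchanged. It raises $U$ by $(\delta-1)\beta k$, which cancels the shift in the trader's own order. The price is therefore the equilibrium price $P$ faced by type $s$. The translation raises $V$ by $k\cov(\hat g,e)+\delta\beta k$. The margin is thus
\[
\E_s[(e-D)\Lambda_k]+k\cov(\hat g,e)+\delta\beta k .
\]
To conclude, note that $\E_s[e\Lambda_k]=\E_s[e]+k\cov(\ell,e)$ and $\cov(\hat g+\ell,e)=\cov(x,e)/\beta=\beta$.
\end{proof}

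\begin{proof}[Proof of Proposition~\ref{prop:rent}]
By hypothesis~1, the set $A\cap\{X=0\}$ is countable, and we discard it. Let $A_\pm=A\cap\{\pm X>0\}$. There is no pair $t\in A_+$, $t'\in A_-$ with $t<t'\le t+h$, since hypothesis~1 would give both $W(t')>W(t)$ and $W(t)>W(t')$.

\emph{Construction.} Let $\nu=\pi/h$. With $\sup\emptyset=0$, define
\begin{align*}
f_+(s)&=\sup\big\{\sqrt{W(t)}\cos(\nu(s-t)):\ t\in A_+\cap[s-h/2,s]\big\},\\
f_-(s)&=\sup\big\{\sqrt{W(t)}\cos(\nu(t-s)):\ t\in A_-\cap[s,s+h/2]\big\},
\end{align*}
and $f=f_+-f_-$. By the previous paragraph, $f_+f_-=0$, and $f_\mp=0$ on $A_\pm$. For $s\in E$, hypothesis~1 gives $W(t)\le W(s)$ for every $t$ in either supremum. Hence $|f|\le\sqrt W$ on $E$, and $f=\pm\sqrt W$ on $A_\pm$.

On $A_+\cap[u,u+h/2]$, the function $W$ is bounded by its value at any point of $E\cap(u+h/2,u+h)$. So $f_+$ is locally a supremum of functions that jump only upward and otherwise have uniformly bounded slopes. The mirror argument applies to $f_-$. Thus on each compact interval, $f_+(s)+Cs$ and $-f_-(s)+Cs$ are nondecreasing for some $C$. In particular, $f_\pm$ are differentiable almost everywhere. Being nonnegative, each has derivative zero wherever it vanishes and is differentiable.

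\emph{Pointwise bounds.} Let $Q=W+s^2+2(f'-sf)$. We claim that, almost everywhere, $Q\ge T/\sqrt S$ on $A$ and $Q\ge-\nu^2$ off $A$. By reflection, three cases suffice.

First, almost every $s\in A_+$ is a limit from the right of points of $A_+$. At such a point, hypothesis~2 gives $2ff'\ge XT>0$. Hence $f=X\sqrt S>0$ and $Q=(f-s)^2+2f'\ge T/\sqrt S$.

Second, let $s\notin A$ and $f_+(s)>0$. Along a maximizing subsequence $t_j$, we have $\sqrt{W(t_j)}\to a\le\sqrt{W(s)}$ and $\nu(s-t_j)\to\alpha\in[0,\pi/2)$. Then $f_+(s)=a\cos\alpha$ and $f_+(s+k)\ge a\cos(\alpha+\nu k)$ for small $k>0$. Therefore
\[
2(sf-f')\le2a(s\cos\alpha+\nu\sin\alpha)\le a^2+s^2+\nu^2,
\]
and $Q\ge-\nu^2$.

Third, if $s\notin A$ and $f_+(s)=f_-(s)=0$, then $Q=W+s^2\ge0$.

\emph{Integration.} The singular part of the derivative of $f$ is nonnegative, so
\[
\int_{-M}^M(f'-sf)\gamma\,ds\le\big(f(M)-f(-M)\big)\gamma(M).
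\]
Since $|f|\gamma$ is integrable, the right side tends to zero along some sequence $M\to\infty$. As $Q$ is bounded below, we get $\E[Q]\le\E[W]+1$, which proves \eqref{eq:rent}.
\end{proof}

\section{Proofs for Section~\ref{sec:unique}}\label{app:unique}

In the first two proofs, we apply Proposition~\ref{prop:rent} to $(X/\beta,S,W/v)$ for each fixed remainder of the type, and then average over the remainder. A trader with $v_i=0$ has $g_i=0$ and $d_i=0$. She contributes only the nonnegative term $\E[W_i]$ to \eqref{eq:identity}, and we omit her from the sums.

\subsection{Independent Signals}

\begin{proof}[Proof of Proposition~\ref{prop:indep}]
Here $L_i=0$ and $\delta_i\in[0,1]$. By Proposition~\ref{prop:double},
\[
W(s+k)\ge\big(X(s)+(1-\delta)\beta k\big)\big(R(s)+(1+\delta)\beta k\big).
\]
Take $A=E$ and $T=1+\delta+(1-\delta)S$. Since $R=XS$, hypothesis~2 and the first part of hypothesis~1 hold.

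For the second part, let $X(s)=0$ and $k\neq0$. If $\delta<1$, then $W(s+k)>0$. If $\delta=1$, the zero order has margin $2\beta k\neq0$ for type $s+k$, so it violates \eqref{eq:foc}. In both cases $X(s+k)\neq0$.

Combining \eqref{eq:identity} and \eqref{eq:rent},
\begin{align*}
\E[D^2]&\le\sum_iv_i\,\E\Big[2-\delta_i(S_i-1)-\frac{1+\delta_i+(1-\delta_i)S_i}{\sqrt{S_i}}\Big]\\
&=-\sum_iv_i\,\E\Big[\frac{(\sqrt{S_i}-1)^2}{\sqrt{S_i}}\big(1+\delta_i+\delta_i\sqrt{S_i}\big)\Big]\le0.\qedhere
\end{align*}
\end{proof}

\subsection{Correlated Signals}

\begin{proof}[Proof of Proposition~\ref{prop:corr}]
Now $N=U$, $\delta_i=1$ and $\sum_iv_i=\sigma^2$. If $\chi=0$, Proposition~\ref{prop:indep} applies. Otherwise, choose $q\in(\chi,16)$ such that \eqref{eq:C} holds with $q$ in place of $\chi$. Define $h,c>0$ by
\[
h^4=\frac{8\pi^2q}{\mu(4+q)^2},\qquad 1+c^2=\frac{\exp(\mu h^2)-1}{\mu h^2}.
\]
Then $1/(1+c^2)\ge1-\mu h^2/2$, and the choice of $q$ gives
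\begin{equation}\label{eq:h}
\frac{(4+q)^2\mu h^2}{8q}+\frac{\pi^2}{h^2}=\pi(4+q)\sqrt{\frac{\mu}{2q}}<\frac4q-\frac14 .
\end{equation}

\emph{Splitting the distortion.} Let $\bar D=\E[D\mid\theta,\omega]$. Define $\tau_i$ and $\zeta_i\ge0$ by
\[
\tau_i=\E_i[\ell_i\bar D]/\beta_i,\qquad \tau_i^2+\zeta_i^2=m_i\E_i[\bar D^2]/v_i .
\]
This is possible because $\var(\ell_i)\le m_i$. Since $S_i-1=\E_i[U(D-\bar D)]/\sigma^2$ and $\sum_iv_i=\sigma^2$,
\begin{equation}\label{eq:budget}
\sum_iv_i\E[\tau_i^2+\zeta_i^2]\le\chi\|\bar D\|^2,\qquad \sum_iv_i\E[(S_i-1)^2]\le\|D-\bar D\|^2 .
\end{equation}

\emph{Bounding the rent.} Fix a trader. The variable $\Lambda_k-1-k\ell$ is a function of $\theta$. It is orthogonal to $\ell$ and has squared norm $\exp(a)-1-a$, where $a=k^2\var(\ell)$. Apply the Cauchy--Schwarz inequality to the component of $\bar D$ orthogonal to $\ell$. For $|k|\le h$, this gives
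\[
\big|\E_s[D(\Lambda_k-1)]-\beta\tau k\big|\le\beta c\zeta|k|,
\]
and it shows that the left side is $O(k^2)$ as $k\to0$.

Let $A=\{\tau+c\zeta<2\}$ and $T=2-\tau$. For $s\in A$ and $0<|k|\le h$, formula \eqref{eq:double} shows that the margin of the order $X(s)$ for type $s+k$, minus $R(s)$, has the strict sign of $k$. This difference equals $\beta Tk+O(k^2)$. As in the previous proof, both hypotheses of Proposition~\ref{prop:rent} follow.

Combining \eqref{eq:identity}, \eqref{eq:rent} and \eqref{eq:budget}, we obtain
\begin{equation}\label{eq:psi}
(1-\chi/q)\|\bar D\|^2+\sum_iv_i\E[\Psi_i]\le0,
\end{equation}
where
\[
\Psi=\frac{\tau^2+\zeta^2}{q}+\tau+(S-1)^2+S-3+\frac{2-\tau}{\sqrt S}\,\ind_A-\frac{\pi^2}{h^2}\,\ind_{A^c}.
\]
We show that $\Psi\ge0$.

\emph{Types in $A$.} Here $\tau<2$. With $r=\sqrt S$,
\[
\Psi\ge\frac{\tau^2}{16}+\tau\Big(1-\frac1r\Big)+\Big(1-\frac1r\Big)^2\big(r^2(r+1)^2+r(r+2)\big).
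\]
If $r\ge4/5$, the last factor exceeds $4$, so the right side is at least $(\tau/4+2-2/r)^2$. If $r<4/5$, the right side decreases in $\tau$ on $(-\infty,2]$, and its value at $\tau=2$ is $(S-1/2)^2$.

\emph{Types outside $A$.} Here $\tau+c\zeta\ge2$, so $(\tau+q/2)^2+\zeta^2\ge(2+q/2)^2/(1+c^2)$. Also $(S-1)^2+S-3\ge-9/4$. Hence
\[
\Psi\ge\frac{(4+q)^2}{4q}\Big(1-\frac{\mu h^2}2\Big)-\frac q4-\frac94-\frac{\pi^2}{h^2},
\]
which is positive by \eqref{eq:h}.

It follows from \eqref{eq:psi} that $\bar D=0$. Then $\E[L_iD]=0$ and the last term of \eqref{eq:double} vanishes. The proof of Proposition~\ref{prop:indep} now applies with $\delta_i=1$ and gives $D=0$.
\end{proof}

\subsection{Markets of Any Size}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Suppose that there is a sequence of markets with $\rho\to0$, each having an equilibrium with $D\neq0$. Since $m_i\le p:=\rho/(1-\rho)$, Proposition~\ref{prop:corr} implies $n\to\infty$. Limits below are taken along this sequence and are uniform over traders. We write $\avg$ for the average over traders.

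The linear equilibrium is symmetric. Choose units so that $\lambda=\beta_i=1$, which gives $\sigma^2=n$. Write
\[
x_i=s_i=\sqrt\rho\,G+(1-\rho)\eta_i,
\]
where $G$ is a standard normal multiple of $V$ and the $\eta_i$ are rescaled signal errors with variance $1/(1-\rho)$. Then $g_i=\E[\eta_i\mid\theta]$, and $\eta_i-s_i$ is independent of $s_i$ with variance $p$. Define
\[
\varepsilon^2=\|D\|^2/n,\qquad D_i=\E[D\mid G,I_i]-\E[D\mid G],\qquad \varepsilon_i^2=\varepsilon^2+\|D_i\|^2,\qquad \Delta_i^2=\E_i[D_i^2].
\]
The mean $\bar S=\E[S_i]$ does not depend on $i$, and $\E[(V-P)Y]=0$ gives $\avg\E[W_i]=\bar S$.

\emph{Step 1: preliminary bounds.} Types are independent given $G$, so $D_1,\dots,D_n,U$ are orthogonal. By Bessel's inequality,
\begin{equation}\label{eq:bessel}
\avg\|D_i\|^2+(\bar S-1)^2\le\varepsilon^2,\qquad\text{and so}\qquad\avg\varepsilon_i^2\le2\varepsilon^2 .
\end{equation}
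Next, $S_i-1=\E_i[Z]$ for $Z=\E[UD\mid\theta,\omega]/n$, and $\|Z\|\le\varepsilon$. So $\var(S_i)\le\varepsilon^2$. Write $\E[Z\mid G,I_i]=\E[Z\mid G]+Z_i$. Conditioning the first term on $I_i$ multiplies its variance by at most $\rho$, and $\sum_i\|Z_i\|^2\le\varepsilon^2$. Thus
\begin{equation}\label{eq:varS}
\avg\var(S_i)\le2(\rho+1/n)\varepsilon^2=o(\varepsilon^2).
\end{equation}
Since $\E[g_iD]=\E[\eta_iD_i]$ and $\E[s_iD]=1-\E[s_iR_i]$, identity \eqref{eq:identity} becomes
\begin{equation}\label{eq:K}
\varepsilon^2=\avg K_i,\qquad K_i=1-\bar S-\E[W_i]+\E[s_iR_i]+\E[\eta_iD_i].
\end{equation}
By \eqref{eq:foc}, $R_i^2=W_iS_i$. Also $\E[s_i^2S_i]\le\bar S+\sqrt2\,\varepsilon$. These give
\begin{equation}\label{eq:crude}
K_i\le1-\E[W_i]/2+3\varepsilon_i .
\end{equation}
In particular, $\varepsilon$ is bounded.

For a given trader, we drop the index except on $D_i$ and $\varepsilon_i$. Define the function of $G$ and of an order $y$
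\[
\Phi(y)=\E\Big[P\Big(y+\sum_{j\ne i}X_j+U\Big)\,\Big|\,G\Big]-\E[P\mid G]+\sqrt\rho\,G-y .
\]
With $\xi=X-s$, we have $D_i=\Phi(X)+\xi$. Put
\[
a(s,y)=\E[\Phi(y)\mid s],\qquad b(s,y)=\E[(\eta-s)\Phi(y)\mid s].
\]
The margin of the order $y$ is a function of $s$ minus $y+a(s,y)$, and $S=1+a_y(s,X)$. Let $\Theta_t=\exp(tU/n-t^2/2n)$. As in \eqref{eq:shift},
\begin{equation}\label{eq:Phi}
\Phi(X+t)-\Phi(X)=\E[D(\Theta_t-1)\mid G,I].
\end{equation}
Finally, the density of $G$ given $s'$, relative to its law given $s$, has $L^j$ norm $\exp((j-1)p(s'-s)^2/2)$.

\emph{Step 2: $\bar S$ is bounded away from zero.} Suppose that $\bar S\to0$ along a subsequence. Then $\avg\E[W_i]\to0$, and $\avg\E[s_iR_i]\to0$ by the Cauchy--Schwarz inequality. So \eqref{eq:bessel} and \eqref{eq:K} give
\[
\avg\big(\|D_i\|^2-\E[\eta_iD_i]\big)\le o(1).
\]
Each term is at least $-1$. We can therefore select in each market a trader with $\E[W]\to0$ and $\|D_i\|^2-\E[\eta D_i]\le o(1)$. For her, $\|D_i\|$ is bounded, and $W$, $S$ and $R$ tend to zero in probability. Let $f=X+a(s,X)=s+\E_i[D_i]$. Since $\|\eta-s\|\to0$,
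\begin{equation}\label{eq:quarter}
\E[(f-3s/2)^2]\le1/4+o(1).
\end{equation}

Let primes denote an independent copy of her type. Then
\[
|a(s',X)-a(s,X)|\le\Delta\sqrt{\exp(p(s'-s)^2)-1}=o_{\P}(1).
\]
Copying the unprimed order therefore gives
\[
W'\ge X\big(R'+f'-f+o_{\P}(1)\big).
\]
This inequality and its mirror image show that $f'-f=o_\P(1)$ on $\{X,X'\ge1\}$ and on $\{X,X'\le-1\}$. On $\{|X|,|X'|<1\}$, put $t=X'-X$. By \eqref{eq:Phi},
\[
f'-f=tS+\E_i[D(\Theta_t-1-tU/n)]+o_\P(1)=o_\P(1),
\]
because $\|\Theta_t-1-tU/n\|=O(1/n)$ for $|t|\le2$ and $\|D\|=O(\sqrt n)$.

Along a further subsequence, $f$ is thus within $o_\P(1)$ of a variable that takes at most three values. These values can be taken bounded, since $\|f\|$ is bounded. Every three-valued approximation of a standard normal variable has mean squared error above $0.19$ \citep{Max60}. Hence $\liminf\E[(f-3s/2)^2]\ge\frac94\times0.19>\frac14$, which contradicts \eqref{eq:quarter}.

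So $\bar S\ge2\kappa$ eventually, for some $\kappa>0$. Fix $M$ with $\kappa M^2\ge80$, and call a trader \emph{regular} if $\P(|X|\le M)\ge1/2$. Constants $C$ below depend only on $\kappa$ and $M$.

\emph{Step 3: irregular traders.} If an irregular trader has $\P(S<\kappa)\le1/4$, then $\E[W]\ge20$, and \eqref{eq:crude} gives $K_i\le3\varepsilon_i-9\le\varepsilon_i^2/4$. Every other irregular trader has $\var(S)\ge\kappa^2/4$. By \eqref{eq:varS}, these others form a fraction $o(\varepsilon^2)$ of all traders. By \eqref{eq:crude} and the Cauchy--Schwarz inequality, they contribute at most $o(\varepsilon^2)$ to $\avg K_i$. In total, irregular traders contribute at most $\varepsilon^2/2+o(\varepsilon^2)$.

\emph{Step 4: regular traders.} By Markov's inequality, a regular trader has a type $I_0$ with
\[
|s_0|\le2,\qquad |X_0|\le M,\qquad \E[D^2/n+D_i^2\mid I_0]\le4\varepsilon_i^2 .
\]
For $j=1,2$, we have $\|\partial_t^j\Theta_t\|\le Cn^{-j/2}\exp(t^2/n)$. By \eqref{eq:Phi}, the $L^2$ norm of $\Phi^{(j)}(X_0+t)$ given $s_0$ is at most $C\varepsilon_in^{(1-j)/2}\exp(t^2/n)$. Moreover, $\Phi(X_0)$ differs from the constant $s_0-X_0$ by at most $2\varepsilon_i$ in that norm.

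Now change the conditioning from $s_0$ to $s$ and apply H\"older's inequality. Let $w(s)=\exp(s^2/8)$, which is square integrable, and let $\alpha=C(\sqrt p+n^{-1/2})\to0$. Far enough along the sequence, for all $s$ and all $y$ with $|y-s|\le n^{1/4}(1+|s|)$,
\begin{equation}\label{eq:offpath}
\begin{gathered}
(1+|s|)\,|a_{yy}(s,y)|+|b_y(s,y)|\le\alpha\varepsilon_iw,\\
|a_y(s,s)|+|b(s,s)|\le C\varepsilon_iw,\qquad |a(s,s)|\le C+C\varepsilon_iw .
\end{gathered}
\end{equation}
Here $w$ absorbs the factor $(1+|s|)\exp(C(p+n^{-1/2})(1+s^2))$.

The same estimates make $\eta\Phi(s)$ and $\Phi'(s)$ integrable. Gaussian integration by parts given $G$ yields $\E[\eta\Phi(s)]=\E[\Phi'(s)]$, that is,
\[
\E[s\,a(s,s)+b(s,s)-a_y(s,s)]=0 .
\]
Subtracting this from the definition of $K_i$ gives $K_i=\E[J]$, where
\begin{gather*}
J=-\Gamma+b(s,X)-b(s,s)-a_y(s,X)+a_y(s,s),\\
\Gamma=W-s\big(R+\xi+a(s,X)-a(s,s)\big).
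\end{gather*}
The quantity $\Gamma$ is the loss from switching to the linear order $s$, so $\Gamma\ge0$. Also $|b(s,X)|\le\sqrt p\,\Delta$ and $-a_y(s,X)=1-S\le1$. Thus, for every type,
\begin{equation}\label{eq:J}
J\le-\Gamma+1+C\varepsilon_iw+\Delta .
\end{equation}
Let $B=\{S<\kappa\}\cup\{\alpha\varepsilon_iw>\kappa\}$. There are three cases.
\begin{enumerate}
\item Off $B$, with $|\xi|\le n^{1/4}(1+|s|)$. By \eqref{eq:foc}, Taylor's formula and \eqref{eq:offpath},
\[
\Gamma=S\xi^2+s\big(\xi a_y(s,X)-a(s,X)+a(s,s)\big)\ge\kappa\xi^2/2 .
\]
Hence $J\le-\kappa\xi^2/2+\alpha\varepsilon_iw|\xi|\le o(1)\,\varepsilon_i^2w^2$.
\item Off $B$, with $|\xi|>n^{1/4}(1+|s|)$. Here $\xi X\ge\xi^2/2$ and $\Gamma=\xi XS-s(\E_i[D_i]-a(s,s))$. By \eqref{eq:offpath} and \eqref{eq:J},
\[
J\le-\kappa\xi^2/2+Cn^{-1/2}\xi^2+n^{-1/4}|\xi|(C\varepsilon_iw+\Delta)\le o(1)\,(\varepsilon_i^2w^2+\Delta^2).
\]
\item On $B$. By \eqref{eq:J}, $\E[J\ind_B]\le\P(B)+C\varepsilon_i\sqrt{\P(B)}$. By Chebyshev's inequality, $\P(B)\le C(\var(S)+\alpha^2\varepsilon_i^2)$, and the average of this bound over traders is $o(\varepsilon^2)$.
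\end{enumerate}
Averaging and using the Cauchy--Schwarz inequality, regular traders contribute at most $o(\varepsilon^2)$ to $\avg K_i$.

Steps~3 and~4 and \eqref{eq:K} give $\varepsilon^2\le\varepsilon^2/2+o(\varepsilon^2)$. This contradicts $\varepsilon>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Admati and Pfleiderer(1988)]{AP88}
Admati, A., and P. Pfleiderer (1988): ``A Theory of Intraday Patterns: Volume and Price Variability,'' \emph{Review of Financial Studies}, 1, 3--40.

\bibitem[Bergemann and Morris(2013)]{BM13}
Bergemann, D., and S. Morris (2013): ``Robust Predictions in Games with Incomplete Information,'' \emph{Econometrica}, 81, 1251--1308.

\bibitem[Bonatti, Dahleh, and Horel(2023)]{BDH}
Bonatti, A., M. Dahleh, and T. Horel (2023): ``Information Design with Elicitation and Strategic Coordination,'' arXiv:2302.12223.

\bibitem[Boulatov, Kyle, and Livdan(2012)]{BKL12}
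Boulatov, A., A. Kyle, and D. Livdan (2012): ``Uniqueness of Equilibrium in the Single-Period Kyle '85 Model,'' working paper.

\bibitem[Choi and Larsen(2026)]{CL26}
Choi, J. H., and K. Larsen (2026): ``Existence and Convergence of Discrete-Time Kyle Models with Multiple Insiders,'' arXiv:2607.15057.

\bibitem[Foster and Viswanathan(1996)]{FV96}
Foster, F. D., and S. Viswanathan (1996): ``Strategic Trading When Agents Forecast the Forecasts of Others,'' \emph{Journal of Finance}, 51, 1437--1478.

\bibitem[Holden and Subrahmanyam(1992)]{HS92}
Holden, C., and A. Subrahmanyam (1992): ``Long-Lived Private Information and Imperfect Competition,'' \emph{Journal of Finance}, 47, 247--270.

\bibitem[Kyle(1985)]{K85}
Kyle, A. (1985): ``Continuous Auctions and Insider Trading,'' \emph{Econometrica}, 53, 1315--1335.

\bibitem[Lambert, Ostrovsky, and Panov(2018)]{LOP18}
Lambert, N., M. Ostrovsky, and M. Panov (2018): ``Strategic Trading in Informationally Complex Environments,'' \emph{Econometrica}, 86, 1119--1157.

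\bibitem[Max(1960)]{Max60}
Max, J. (1960): ``Quantizing for Minimum Distortion,'' \emph{IRE Transactions on Information Theory}, 6, 7--12.

\bibitem[McLennan, Monteiro, and Tourky(2017)]{MMT17}
McLennan, A., P. K. Monteiro, and R. Tourky (2017): ``On Uniqueness of Equilibrium in the Kyle Model,'' \emph{Mathematics and Financial Economics}, 11, 161--172.

\bibitem[Monteiro and Tourky(2026)]{MT26}
Monteiro, P. K., and R. Tourky (2026): ``The One-Period Kyle Model Has One Equilibrium,'' arXiv:2607.23585.

\bibitem[Rochet and Vila(1994)]{RV94}
Rochet, J.-C., and J.-L. Vila (1994): ``Insider Trading without Normality,'' \emph{Review of Economic Studies}, 61, 131--152.

\end{thebibliography}

\end{document}
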